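\documentclass{amsart}
\usepackage{amssymb}

\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\e{\epsilon}
\def\OO{\mathcal{O}}
\def\Nm{\mathrm{N}}

\newtheorem*{main}{Main Theorem}
\newtheorem{Question}{Question}
\newtheorem{Prop}{Proposition}
\newtheorem{lem}{Lemma}

\begin{document}
\title[Sums of Integral Points and the Bombieri-Pila Bound]{Sums of Integral Points on Elliptic Curves and the Bombieri-Pila Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a monic cubic with integer coefficients and distinct roots. Mendes da Costa showed that $y^2=f(x)$ has $O(N^{1/3-\delta})$ integer solutions with $|x|,|y|\leq N$, where $\delta>0$ and the implied constant are absolute. His argument combines the sphere-packing bound of Helfgott and Venkatesh with local heights, the large sieve and the determinant method. We give a short proof which uses none of these. By $2$-descent, the points in the box have only $N^{O(\log k)}$ different $k$-fold sums. An elementary $p$-adic argument shows that nearly $N^{1/3}$ points would have more sums than that.
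\end{abstract}

\maketitle

\section{Background and Motivation}

For an absolutely irreducible affine plane curve $\mathcal{C}$ of degree $d$ and for $N\geq1$, put
\[ \mathcal{C}(\Z,N)=\#\{(x,y)\in \mathcal{C}(\Z): |x|,|y|\leq N\}. \]
Bombieri and Pila \cite{BP} proved that $\mathcal{C}(\Z,N)\ll_{d,\e}N^{1/d+\e}$, whatever the coefficients of $\mathcal{C}$ may be. For cubics the exponent $1/3$ cannot be lowered, because of the points $(t^2,t^3)$ on $y^2=x^3$. That curve is singular, however, and one expects fewer points in positive genus. For rational points, Ellenberg and Venkatesh \cite{EV} confirmed this by saving a power over the corresponding bound of Heath-Brown \cite{HB}. For integral points on elliptic curves, Mendes da Costa \cite{M} obtained the following result.

\begin{main}
There is an absolute constant $\delta>0$ with the following property. If $f\in\Z[x]$ is a monic cubic with distinct roots and $E$ is the curve $y^2=f(x)$, then
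\[ E(\Z,N)\ll N^{1/3-\delta}, \]
with an absolute implied constant.
\end{main}

The power saving in \cite{M} comes from a theorem of Helfgott and Venkatesh \cite[Corollary~3.9]{HV}. That theorem rests on a study of local heights at the bad and infinite places, and on the Kabatiansky-Levenshtein bound for sphere packings. To apply it, \cite{M} proves an upper bound for the canonical height with a sharp leading constant. The points and curves not covered by this bound are then treated with the large sieve and with results from the determinant method.

We know of no later proof by another route. The rank bound of \cite{BST} can be inserted into \cite{HV} to get numerical savings, as is explained in \cite{BB}. Vaughan \cite{V1} bounds the number of points over an interval of length $X$ by $O(X^{1/2})$, which gives the exponent $1/3$ exactly. Bonolis and Browning \cite{BB} save a power with the square sieve, but do so after summing over a family of curves. Amoyal \cite{Am} has a much stronger bound for curves with a non-trivial rational torsion point. This leaves the following question.

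\begin{Question}
Can the Main Theorem be proved with only the tools used for the Mordell-Weil theorem?
\end{Question}

We show that it can. Our proof counts sums of integral points and never measures the angles between them. It works at a single prime of good reduction, it needs heights only up to a constant factor, and it does not divide into cases according to the shape of the curve.

\section{Notations and Conventions}

Implied constants are absolute unless a subscript indicates otherwise. We write $\Delta=16\operatorname{disc}(f)$, and $\OO$ for the point at infinity of $E$. Let $H\geq2$ be an integer, which will be about $N^{1/3}$, and put
\[ S=\{(x,y)\in E(\Z): |x|\leq H^2,\ |y|\leq H^3\}. \]
Until the last step of the proof we assume that
\begin{equation}\label{eq:coef}
\text{the coefficients of $f$ are at most $6H^{10}$ in absolute value.}
\end{equation}
In particular $|\Delta|\leq H^{O(1)}$. Two integral points are \emph{congruent} modulo $q$ if both their coordinates are.

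We use three standard facts about elliptic curves.

\begin{enumerate}
\item[(A)] Over $\Q$ or $\F_p$, a divisor $\sum n_i(P_i)$ of degree zero supported on rational points is the divisor of a function if and only if $\sum n_iP_i=\OO$ \cite[III.3.5]{S1}.

\item[(B)] The canonical height $\hat h$ is a non-negative quadratic form on $E(\Q)$ \cite[VIII.9.3]{S1}. Under \eqref{eq:coef} it satisfies $\hat h(P)=\frac12h(x(P))+O(\log H)$ for $P\neq\OO$ \cite[Theorem~1.1]{S2}. Here $h(a/b)=\log\max(|a|,|b|)$ for coprime $a,b$.

\item[(C)] Let $P,Q\in E(\Q)$ with $2P,2Q\neq\OO$. If $(x(P)-\theta)/(x(Q)-\theta)$ is a square in $\Q(\theta)$ for every root $\theta$ of $f$, then $P-Q\in2E(\Q)$ \cite[\S15]{Ca}.
\end{enumerate}

We expand functions at $\OO$ in the uniformiser $z=x/y$, so that $x=z^{-2}+\cdots$ and $y=z^{-3}+\cdots$. The \emph{monomials} $x^i$ and $x^iy$ form a basis for the functions with no pole away from $\OO$. Their pole orders are $0,2,3,4,\ldots$, each occurring once. A bar denotes the effect of $P\mapsto-P$ on a function or a divisor, so that $\bar z=-z$.

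\section{Sumset techniques}

By a \emph{$k$-divisor} we mean a formal sum $D=(P_1)+\cdots+(P_k)$ of points of $S$, with repetitions allowed. We attach to it the polynomial
\[ U_D=\prod_{i=1}^k\bigl(x-x(P_i)\bigr)\in\Z[x]. \]
Suppose that two $k$-divisors $D,D'$ have the same sum in $E(\Q)$. By (A) there is a unique function $\phi$ with divisor $D-D'$ and $\phi(\OO)=1$. We write
\[ \phi=1+\lambda(D,D')z+\cdots. \]
We call $D$ and $D'$ \emph{equivalent} if they have the same sum and $\lambda(D,D')=0$. This is an equivalence relation, because
\begin{equation}\label{eq:add}
\lambda(D,D')=\lambda(D,D'')-\lambda(D',D'').
\end{equation}
Deleting a point common to $D$ and $D'$ does not change $\phi$, and so preserves equivalence.

The proof compares two statements. The first says that there are few classes.

\begin{Prop}\label{p:few}
There is an absolute constant $C>0$ such that, for every $k\geq2$, the $k$-divisors fall into $O_k(H^{C\log k})$ equivalence classes.
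\end{Prop}

The second concerns a residue class whose modulus is close to $H$. It says that if $D$ and $D'$ are equivalent and lie in such a class, then $U_D$ and $U_{D'}$ share many of their top coefficients.

\begin{Prop}\label{p:rigid}
Let $K\geq2$ and $m>d\geq0$ be integers, and let $p>K$ be a prime with $p\nmid\Delta$ and $p^m\geq H$. Let $P_0\in S$ have order greater than $K$ in $E(\F_p)$. Suppose that $D\neq D'$ are equivalent $n$-divisors, with $n\leq K$, all of whose points are congruent to $P_0$ modulo $p^{m-d}$. Then $d>0$ and
\[ \deg(U_D-U_{D'})\leq n-\frac12\left(\frac md-1\right). \]
\end{Prop}

The curve $y^2=x^3$ illustrates why this should hold. Divisors made of points $(t_i^2,t_i^3)$ are equivalent there when $\sum\pm t_i^l=0$ for $l=-1,0,1$, where the sign records which divisor a point belongs to. Suppose that these sums vanish for $-1\leq l<w$, and that every $t_i$ is congruent modulo $q$ to a unit $t_0$. Then
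\[ \sum\pm t_i^w=\sum\pm\frac{(t_i-t_0)^{w+1}}{t_i}\equiv0\pmod{q^{w+1}}. \]
The left side is $O_n(H^w)$, so it vanishes too, even if $q$ is a little smaller than $H$.

Several of the ideas have earlier sources. The plan of working in residue classes to a modulus just below the Bombieri-Pila threshold, with a logarithmic bound for the rank as the global input, is that of Helfgott and Venkatesh \cite{HV}. Descent with crude control of heights is used for uniform counting in \cite{EV} and by Heath-Brown and Testa \cite{HT}. Our equivalence relation defines Rosenlicht's generalised Jacobian with modulus $2(\OO)$ \cite{Se}, although we need none of that theory. For related additive questions, see \cite{FFK} on Sidon sets in generalised Jacobians, \cite{BG} on sums of reciprocals from a short interval, and \cite{HMS} on sum-product estimates for algebraic groups. We have not found Proposition~\ref{p:rigid}, or its use in place of sphere packing, in the literature.

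\section{Proof of Proposition \ref{p:few}}

We begin with the weak Mordell-Weil theorem in a well-known quantitative form (compare \cite{EV}). The proof represents square classes by small algebraic integers, a device also used in \cite{BST}.

\begin{lem}\label{l:descent}
We have $\#\bigl(E(\Q)/2E(\Q)\bigr)\leq H^{O(1)}$.
\end{lem}

\begin{proof}
Let $\theta$ be a root of $f$ and let $L=\Q(\theta)$, so that the discriminant of $L$ satisfies $|d_L|<|\Delta|$. By (C), it is enough to show that the numbers $\xi=x(P)-\theta$, for $P\in E(\Q)$ with $2P\neq\OO$, lie in $H^{O(1)}$ square classes of $L$.

We have $y(P)^2=\xi\bigl(\xi^2+\frac12f''(\theta)\xi+f'(\theta)\bigr)$, so $\xi$ has even valuation at every prime not dividing $f'(\theta)$. Hence $(\xi)=\mathfrak{a}\mathfrak{b}^2$, where $\mathfrak b$ is a fractional ideal and $\mathfrak a$ is an integral ideal dividing $f'(\theta)$. In particular $\Nm\mathfrak a<|\Delta|$. For each embedding $\sigma:L\to\mathbb{C}$ put $r_\sigma=|\Delta|\,|\sigma\xi|^{-1/2}$. Then $\prod r_\sigma>|d_L|^{1/2}\,\Nm\mathfrak b^{-1}$, so Minkowski's theorem \cite[I.5.3]{Ne} gives a non-zero $\beta\in\mathfrak b^{-1}$ with $|\sigma\beta|<r_\sigma$ for all $\sigma$. Now $\beta^2\xi$ is an algebraic integer of degree at most $3$ whose conjugates are smaller than $\Delta^2$ in absolute value. There are only $H^{O(1)}$ such numbers.
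\end{proof}

The next lemma will be used for both propositions.

\begin{lem}\label{l:g}
Let $k\geq 2$, and let $D,D'$ be $k$-divisors with the same sum. Then $g=\phi\,U_{D'}$ has divisor $D+\overline{D'}-2k(\OO)$, and
\[ g=a+by,\qquad a,b\in\Z[x],\qquad g\bar g=a^2-b^2f=U_DU_{D'}. \]
Moreover $\lambda(D,D')$ is an integer of size $O_k(H^{20})$.
\end{lem}

\begin{proof}
The divisor of $U_{D'}$ is $D'+\overline{D'}-2k(\OO)$, which gives that of $g$. Thus $g=a+by$ with $a,b\in\Q[x]$ and $\deg b\leq k-2$. The functions $g\bar g$ and $U_DU_{D'}$ have the same divisor and the same leading term $z^{-4k}$, so they are equal.

Let $r$ be the least common denominator of the coefficients of $a$ and $b$. If a prime $\ell$ divided $r$, we would have $(ra)^2=(rb)^2f$ in $\F_\ell[x]$, with $ra$ and $rb$ not both zero there. This is impossible because $f$ is monic of odd degree. Hence $a,b\in\Z[x]$.

In $\phi=a/U_{D'}+by/U_{D'}$ the first term is even in $z$. So $\lambda=\lambda(D,D')$ is the coefficient of $x^{k-2}$ in $b$, and is an integer. Put $X=7H^{10}$. At the points $x=-X,-2X,\ldots,-(k-1)X$ we have $f(x)\leq-1$ by \eqref{eq:coef}, and therefore
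\[ b(x)^2\leq U_D(x)U_{D'}(x)\ll_kX^{2k}. \]
The $(k-2)$-th difference of these values of $b$ is $\pm(k-2)!\,X^{k-2}\lambda$. Thus $\lambda\ll_kX^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:few}]
Choose $i$ with $k\leq2^i<2k$. By Lemma~\ref{l:descent},
\[ \#\bigl(E(\Q)/2^iE(\Q)\bigr)\leq\#\bigl(E(\Q)/2E(\Q)\bigr)^i\leq H^{O(\log k)}. \]
If two sums of $k$ points of $S$ lie in the same coset, they differ by $2^iR$ for some $R\in E(\Q)$. By (B) and the triangle inequality,
\[ \hat h(R)^{1/2}\leq\frac{2k}{2^i}\max_{P\in S}\hat h(P)^{1/2}\ll(\log H)^{1/2}. \]
By (B) again, either $R=\OO$ or $x(R)$ has numerator and denominator of size $H^{O(1)}$. There are thus $H^{O(1)}$ choices for $R$, and $H^{O(\log k)}$ sums in all. By \eqref{eq:add} and Lemma~\ref{l:g}, the divisors with a given sum form $O_k(H^{20})$ classes.
\end{proof}

\section{Proof of Proposition \ref{p:rigid}}

Write $U=U_D$ and $U'=U_{D'}$, and put $q=p^{m-d}$. Since $D\neq D'$, we have
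\[ \phi=1+cz^w+\cdots\qquad\text{with } c\neq0. \]
Here $w\geq2$ because $D$ and $D'$ are equivalent, and $w\leq n$ because $\phi-1$ has at most $n$ poles. We show that $c$ is both small and highly divisible.

\begin{lem}\label{l:size}
We have $|c|\leq nH^w$.
\end{lem}

\begin{proof}
Let $F$ be the monomial with pole order $w$, so that $|F|\leq H^w$ on $S$. The differential $F\,d\phi/\phi$ has residue $wc$ at $\OO$. Since its residues sum to zero,
\[ wc=\sum_{P\in D'}F(P)-\sum_{P\in D}F(P), \]
where points are counted with multiplicity. Hence $w|c|\leq2nH^w$.
\end{proof}

\begin{lem}\label{l:div}
The number $c$ is an integer divisible by $q^{w+1}$.
\end{lem}

\begin{proof}
Let $g$ be as in Lemma~\ref{l:g} and put
\[ G=g-U'=(\phi-1)U'=cz^{w-2n}+\cdots. \]
Then $G$ is an integer combination of monomials of pole order at most $2n-w$, and $c$ is one of its coefficients. Let $p^s$ be the largest power of $p$ dividing all the coefficients. Suppose, for a contradiction, that $p^s<q^{w+1}$. Reducing $G/p^s$ modulo $p$ gives a non-zero function $\tilde G$ on $E/\F_p$, with a pole of order at most $2n-w$ at $\OO$ and no other pole. We shall locate all its zeros.

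Write $P_0=(x_0,y_0)$ and $T=x-x_0$, and let $\tilde P_0$ be the reduction of $P_0$. As $\tilde P_0\neq-\tilde P_0$, we have $p\nmid2y_0$. So there is a series $Y\in\Z_p[[T]]$ with $Y^2=f(x_0+T)$ and $Y(0)=y_0$. Every integral point congruent to $P_0$ modulo $p$ has the form $(x_0+u,Y(u))$ with $p\mid u$. Let $g^\pm,G^\pm\in\Z_p[[T]]$ be the results of substituting $y=\pm Y$ in $g$ and $G$. Then $G^\pm/p^s$ reduces to the expansion of $\tilde G$ at $\pm\tilde P_0$.

A zero $u\in p\Z_p$ of a series in $\Z_p[[T]]$ gives a factor $T-u$ in that ring. Since $g$ vanishes on $D$ and on $\overline{D'}$, with multiplicities, it follows that
\[ U\mid g^+\quad\text{and}\quad U'\mid g^-\qquad\text{in }\Z_p[[T]]. \]
Each of $U$ and $U'$ is a product of $n$ factors $T-u$ with $q\mid u$. This has two consequences.

First, $U'$ divides $G^-=g^--U'$. As $p$ is a prime element of $\Z_p[[T]]$ not dividing $U'$, we see that $U'$ also divides $G^-/p^s$. Since $U'\equiv T^n\pmod p$, the function $\tilde G$ vanishes to order at least $n$ at $-\tilde P_0$.

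Second, $G^+=g^+-U'$ lies in the ideal $(q,T)^n$. For $l<n-w$, its coefficient of $T^l$ is therefore divisible by $q^{w+1}$, and so by $p^{s+1}$. Thus $\tilde G$ vanishes to order at least $n-w$ at $\tilde P_0$.

We have found $2n-w$ zeros, which is as many as $\tilde G$ can have. Hence
\[ \operatorname{div}\tilde G=(n-w)(\tilde P_0)+n(-\tilde P_0)-(2n-w)(\OO). \]
By (A) this gives $w\tilde P_0=\OO$. But $2\leq w\leq K$, and $\tilde P_0$ has order greater than $K$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:rigid}]
The two lemmas give
\[ p^{(m-d)(w+1)}\leq|c|\leq nH^w<p^{mw+1}. \]
So $(m-d)(w+1)\leq mw$, that is, $m\leq d(w+1)$. Hence $d>0$ and $w\geq m/d-1$. By Lemma~\ref{l:g} we have $U/U'=\phi\bar\phi$, and $\phi\bar\phi-1$ vanishes to order at least $w$ at $\OO$. Since $x$ has a double pole there, $\deg(U-U')\leq n-w/2$.
\end{proof}

\section{Diminishing Ranges}

To use Proposition~\ref{p:rigid} we must recover the roots of a polynomial from its top coefficients. This can be done to high precision if the roots decrease geometrically in size. The idea comes from the diminishing ranges of Hardy and Littlewood, and from Vinogradov's mean value method, whose $p$-adic form is due to Linnik (see \cite{V2}). We need only the following case, in which $v$ is the $p$-adic valuation.

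\begin{lem}\label{l:dim}
Let $u_1,\ldots,u_n$ and $u_1',\ldots,u_n'$ be integers with $v(u_i)=v(u_i')=t+i-1$. Put $U=\prod(T-u_i)$ and $U'=\prod(T-u_i')$. If $\deg(U-U')\leq n-j$ for an integer $j\geq1$, then
\[ v(u_1-u_1')\geq t+\binom j2. \]
\end{lem}

\begin{proof}
The coefficient of $T^{n-l}$ in $U-U'$ has valuation at least $lt+\binom l2$, and it vanishes for $l<j$. Putting $T=u_1$, we obtain $v(U'(u_1))\geq nt+\binom j2$. On the other hand, $v(u_1-u_i')=t$ for each $i\geq2$.
\end{proof}

\section{Proof of Main Theorem}

We first bound $\#S$, and then pass to the box of the Main Theorem.

\begin{Prop}\label{p:S}
There is an absolute constant $\eta>0$ such that $\#S\ll H^{1-\eta}$ whenever \eqref{eq:coef} holds.
\end{Prop}

\begin{proof}
Let $C$ be as in Proposition~\ref{p:few}. Fix an integer $J\geq2$ with $J/10>2C\log J$, and put
\[ k=J^2,\qquad m=10J^3. \]
Then fix an integer $K\geq k$ with $(C\log K)/K\leq1/(2m)$. These are absolute constants, and we may assume that $H$ is large in terms of them.

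\medskip
\noindent\emph{Step 1: the choice of a prime.}
At most $K^3$ points of $E(\Q)$ have order at most $K$. Let $P$ be any other point of $S$. Call a prime $p$ \emph{bad} for $P$ if $p\mid\Delta$, or if $P$ has order at most $K$ in $E(\F_p)$. A bad prime divides the product of $\Delta$ and the denominators of $x(P),x(2P),\ldots,x(KP)$. By (B) this product has size $H^{O(1)}$, so it has $O(1)$ prime factors in $[H^{1/m},2H^{1/m}]$. The number of primes in this interval tends to infinity with $H$. By averaging, one of them is bad for at most half of the points $P$.

Fix such a prime $p$, and note that $p>K$ and $p^m\geq H$. Let $S_1$ be the set of points $P$ as above for which $p$ is not bad. Then $\#S\leq K^3+2\#S_1$.

\medskip
\noindent\emph{Step 2: classes modulo $p^m$.}
Suppose that $B$ points of $S_1$ are congruent to one another modulo $p^m$. They form at least $B^K/K!$ different $K$-divisors. No two of these are equivalent, by Proposition~\ref{p:rigid} with $d=0$. Proposition~\ref{p:few} now gives $B^K\ll H^{C\log K}$, so $B\ll H^{1/(2m)}$. Let $S_2\subseteq S_1$ consist of one point from each class modulo $p^m$ which meets $S_1$. Then
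\begin{equation}\label{eq:thin}
\#S\ll1+H^{1/(2m)}\#S_2.
\end{equation}

For $P\in S_2$ and $1\leq t\leq m$, let $A_t(P)$ be the set of points of $S_2$ congruent to $P$ modulo $p^t$. We have $p\nmid2y$ on $S_2$. So two points of $S_2$ which are congruent modulo $p$ are congruent modulo $p^t$ exactly when their $x$-coordinates are. It follows that for each $t$ there are at most $2p^t$ different sets $A_t(P)$, and that
\begin{equation}\label{eq:triv}
\#A_t(P)\leq p^{m-t}.
\end{equation}

\medskip
\noindent\emph{Step 3: every point lies in a sparse class.}
Let $I$ be the set of the $k$ integers $t$ with $m-2k\leq t<m-k$. We claim that for each $P\in S_2$ there is a $t\in I$ with
\begin{equation}\label{eq:sparse}
\#A_t(P)\leq2p^{m-t-1}.
\end{equation}
Suppose that this fails for some $P$. By \eqref{eq:triv}, each set $A_t(P)\setminus A_{t+1}(P)$ with $t\in I$ then has more than $p^{m-t-1}\geq p^k$ points. These sets are disjoint. Choosing one point $Q_t$ from each, we obtain at least
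\[ p^{k^2}\geq H^{k^2/m}=H^{J/10} \]
different $k$-divisors. Since $J/10>C\log k$, Proposition~\ref{p:few} shows that two of them, say $\sum(Q_t)$ and $\sum(Q_t')$, are equivalent.

Let $t_0$ be the least index with $Q_{t_0}\neq Q_{t_0}'$, and delete the points with $t<t_0$. This leaves distinct equivalent $n$-divisors $D,D'$ with $n\leq k$. Apply Proposition~\ref{p:rigid} with $P_0=P$ and $d=2k$. As $\frac12(m/d-1)=\frac12(5J-1)>2J$, we get
\[ \deg(U_D-U_{D'})\leq n-(2J+1). \]
For each $t$, both $x(Q_t)-x(P)$ and $x(Q_t')-x(P)$ have valuation exactly $t$. So Lemma~\ref{l:dim} applies with $T=x-x(P)$, and gives
\[ v\bigl(x(Q_{t_0})-x(Q_{t_0}')\bigr)\geq t_0+J(2J+1)\geq t_0+2k\geq m. \]
Thus $Q_{t_0}$ and $Q_{t_0}'$ are distinct points of $S_2$ which are congruent modulo $p^m$. This contradicts the definition of $S_2$, and the claim follows.

\medskip
We can now cover $S_2$ by sets satisfying \eqref{eq:sparse}, so that
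\[ \#S_2\leq\sum_{t\in I}2p^t\cdot2p^{m-t-1}=4kp^{m-1}\ll H^{1-1/m}. \]
By \eqref{eq:thin}, the proposition holds with $\eta=1/(2m)$.
\end{proof}

\begin{proof}[Proof of Main Theorem]
We first remove the hypothesis \eqref{eq:coef} by interpolation, in the manner of \cite[Theorem~4]{HB}. If $\#S\geq5$, then $S$ has three different $x$-coordinates. At these integers, which are at most $H^2$ in absolute value, the polynomial $f(x)-x^3$ of degree at most $2$ is bounded by $2H^6$. Lagrange's formula then gives \eqref{eq:coef}. Hence $\#S\ll H^{1-\eta}$ for every $f$.

Now take $H=\lceil2N^{1/3}\rceil$, and let $(x,y)\in E(\Z)$ have $|y|\leq N$. Since $|f(x)|\leq N^2$, some complex root $\theta$ of $f$ satisfies $|x-\theta|\leq N^{2/3}$. Let $x_\theta$ be an integer nearest to the real part of $\theta$. Then $(x-x_\theta,y)$ lies in the set $S$ belonging to the cubic $f(X+x_\theta)$, which is again monic and integral with distinct roots. There are three choices of $\theta$, and so
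\[ E(\Z,N)\ll H^{1-\eta}\ll N^{1/3-\eta/3}. \qedhere \]
\end{proof}

\section{Concluding Remarks}

The condition $|x|\leq N$ was never used, so the bound holds for all integral points with $|y|\leq N$. The smoothness of $E$ matters chiefly in Proposition~\ref{p:few}, whose analogue for $y^2=x^3$ is false.

The saving $\delta=1/(6m)$ is effective but very small, and the method of \cite{HV} remains the one to use for a good numerical exponent. We have not considered the extensions to long Weierstrass equations and to arbitrary boxes which are left open in \cite{M}.

\end{document}
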